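\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\tR}{\widetilde R}
\newcommand{\tm}{\widetilde{\mathfrak m}}
\newcommand{\de}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Genus three singularities and lines on a quadric]{Gorenstein curve singularities of genus three\\ and lines on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
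We give a short proof of Battistella's classification of isolated Gorenstein curve singularities of genus three, and of their correspondence with the connected components of strata of abelian differentials. Both come down to the lines on a smooth quadric surface.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Gorenstein curves share with nodal curves the property that their dualising sheaf is invertible. For this reason they are used to build alternatives to the Deligne--Mumford compactification, and such constructions start from a list of the singularities that can occur in a given genus. The list is due to Smyth in genus one \cite{Smy11}, and to Battistella in genus two \cite{Bat22} and three \cite{Bat24}.

Let $(C,p)$ be the germ of a reduced complex Gorenstein curve, with local ring $R$. We use the following analytic invariants:
\begin{itemize}[leftmargin=0.5cm]
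\item the number $b$ of branches, and the \emph{genus} $g=\delta-b+1$, where $\delta$ is the codimension of $R$ in its normalisation;
\item the \emph{signature} $(m_1,\ldots,m_b)$, where $m_i+2$ is the order of pole, on the $i$-th branch, of a generator of the dualising module;
\item if all the $m_i$ are even, the \emph{parity}, by which we mean that of Harris' invariant \cite{Har82}
\[\epsilon=\dim_\CC R/\{f\in R:\ \ord_i f>m_i/2\text{ for all }i\}.\]
\end{itemize}
Components of strata of abelian differentials also carry a signature and, when it is even, a parity (\S\ref{sec:strata}). The geometric link between the two settings is the \emph{semistable tail}, the pointed curve that replaces $p$ in the semistable reduction of a smoothing (\S\ref{sec:tails}).

The purpose of this note is to give a simple proof of the main theorem of \cite{Bat24}, in the following precise form.

\begin{theorem*}
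The isolated Gorenstein curve singularities of genus three form seven families. Signature and parity put them in bijection with the connected components of the strata of abelian differentials of genus three.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
\item Take a row of the table below and an integer $b\geq b_{\min}$, and pad the partition in that row with zeroes to get $(m_1,\ldots,m_b)$. The subspace of $\CC\{t_1\}\oplus\ldots\oplus\CC\{t_b\}$ spanned by $1$, by $L$, by the elements
\[h_j=t_1^{m_1+1}+(-1)^jt_j^{m_j+1},\qquad j=2,\ldots,b,\]
and by the ideal $(t_1^{m_1+2},\ldots,t_b^{m_b+2})$ is the local ring of a Gorenstein singularity of genus three, with the signature and parity of that row. Every isolated Gorenstein curve singularity of genus three is isomorphic to one of these, for exactly one row.
\item Let $(Z;p_1,\ldots,p_b)$ be a semistable tail of any smoothing of such a singularity. Its stable model lies in the closure in $\oM_{3,b}$ of the corresponding component. If $Z$ is smooth, then $\sum m_ip_i$ is the divisor of a differential in that component.
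\end{enumerate}
\end{theorem*}

Section \ref{sec:context} fixes notation and states the results we quote. Section \ref{sec:class} contains the proof. The gap sequences in the table, and the classical names of the plane singularities with $b=b_{\min}$, are listed only for comparison with \cite{Bat24}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
component & gap seq. & $b_{\min}$ & basis of $L$ & planar\\
\hline\hline
$\Hcal(1,1,1,1)$ & $[2,1]$ & $4$ &
$\begin{array}{c}\alpha t_1+\beta t_2+t_3,\quad \beta t_1+\alpha t_2+t_4\\ \text{with }\beta^2-\alpha^2=1\end{array}$ &
$\begin{array}{c}\text{four lines}\\ \text{if }\alpha\beta\neq0\end{array}$\\
\hline
$\Hcal(2,1,1)$ & $[2,0,1]$ & $3$ & $t_1^2,\quad t_2+t_3$ & \\
\hline
$\Hcal(2,2)^{\mathrm{odd}}$ & $[2,0,1]$ & $2$ & $t_1^2,\quad t_2^2$ & \\
\hline
$\Hcal(2,2)^{\mathrm{ev}}$ & $[1,1,1]$ & $2$ & $t_1+t_2,\quad t_1^2+t_2^2$ & $A_7$\\
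\hline
$\Hcal(3,1)$ & $[1,1,0,1]$ & $2$ & $t_1^2+t_2,\quad t_1^3$ & $E_7$\\
\hline
$\Hcal(4)^{\mathrm{odd}}$ & $[1,1,0,0,1]$ & $1$ & $t_1^3,\quad t_1^4$ & $E_6$\\
\hline
$\Hcal(4)^{\mathrm{ev}}$ & $[1,0,1,0,1]$ & $1$ & $t_1^2,\quad t_1^4$ & $A_6$\\
\hline
\end{tabular}
\end{center}
\medskip

The proof in \cite{Bat24} runs through the possible gap sequences. For each of them, generators of $R$ are written with undetermined coefficients, the coefficients are constrained by multiplying the generators and computing lengths, and a generator of the dualising module is found at the end. We begin with this generator instead, and choose coordinates in which it is a sum of monomials. All the crimping parameters disappear, and so does the dependence on $b$. What is left of $R$ is a line $L$ lying on a quadric and a cubic in $\PP^3$, and the lines can be found by inspection. The nearby fibres of a smoothing give lines on the same quadric, whose two rulings are the two parities.

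The closest precedent is a remark in \cite[\S2]{Bat24}, which sketches a second treatment of the stratum $\Hcal(2,1,1)$ by looking for subalgebras that are isotropic for the residue pairing. We take that idea from there. What we add is the normalisation of the differential, the reduction to two equations on a vector space of dimension $2g-2$, and its use for smoothings. The coordinates we choose are the usual ones from the theory of flat surfaces, and the use of maximal isotropic subspaces to control parity is Mumford's \cite{Mum71}.

Among related works, Bozlee \cite{Boz26} studies subalgebras with given conductor as subschemes of Grassmannians, and observes that branches with $m_i=0$ can be contracted without affecting the genus or the Gorenstein property. Chen and Yu \cite{CY25} construct Gorenstein singularities with $\mathbb G_m$-action from differentials on smooth curves, and determine those that arise from the nonvarying strata. Tasin and Viviani \cite{TV26} show that every Gorenstein curve singularity degenerates to one with a $\mathbb G_m$-action. Our classification assumes neither smoothability nor a group action, and the proof uses no result of these papers or of \cite{Bat24}.

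\section{Geometric context}\label{sec:context}

\subsection{Isolated Gorenstein curve singularities}\label{sec:gor}
Let $R$ be the local ring of a reduced curve germ $(C,p)$. Write its normalisation as $\tR=\CC\{t_1\}\oplus\ldots\oplus\CC\{t_b\}$, where $t_i$ is zero on all branches but the $i$-th, and put $\tm=(t_1,\ldots,t_b)$. Then $R\subseteq\CC\oplus\tm$, and the codimension of this inclusion is the genus $g$. Since $R$ contains a power of $\tm$, it makes no difference to the classification whether series are convergent or formal.

For a meromorphic differential $\xi$ on the normalisation, let $\Res\xi$ be the sum of its residues at the $b$ points over $p$. Rosenlicht's description of the dualising module \cite[Chapter VIII]{AK70} is
\[\omega=\{\xi:\ \Res(f\xi)=0\text{ for all }f\in R\}.\]
The germ is Gorenstein if $\omega$ has a single generator. Fix a differential $\eta$ that does not vanish identically on any branch, and let $\perp$ denote orthogonality for the symmetric pairing
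\[(f_1,f_2)\mapsto\Res(f_1f_2\eta)\]
on the total ring of fractions of $\tR$. Rosenlicht's description reads $\omega=R^\perp\eta$, so
\begin{equation}\label{eq:selfdual}
\eta\text{ generates }\omega\quad\Longleftrightarrow\quad R=R^\perp.
\end{equation}

\subsection{Strata of holomorphic differentials}\label{sec:strata}
For a partition $\mu=(m_i)$ of $4$, the stratum $\Hcal(\mu)$ parametrises holomorphic differentials with divisor of the form $\sum m_iq_i$ on smooth projective curves $X$ of genus three. If all the $m_i$ are even, the \emph{parity} of the differential is that of $h^0(X,\sum\frac{m_i}2q_i)$. It is locally constant \cite{Ati71,Mum71}.

By Kontsevich and Zorich \cite[Theorem 2]{KZ03}, the strata $\Hcal(1,1,1,1)$, $\Hcal(2,1,1)$ and $\Hcal(3,1)$ are connected, while each of $\Hcal(2,2)$ and $\Hcal(4)$ has two components, an odd one and a hyperelliptic one. On the latter, $\sum\frac{m_i}2q_i$ moves in a pencil, so the parity is even. Thus there are seven components, distinguished by signature and parity.

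After padding $\mu$ with zeroes, a component determines the locus of those $(X;q_1,\ldots,q_b)\in\Mcal_{3,b}$ for which $\sum m_iq_i$ is the divisor of one of its differentials. This locus is closed in $\Mcal_{3,b}$, by semicontinuity and the constancy of parity. Part (b) of the theorem refers to its closure in $\oM_{3,b}$.

\subsection{Semistable tails}\label{sec:tails}
A \emph{smoothing} of $(C,p)$ is a flat map $\Ccal\to\Delta$ to a disc, with central fibre $C$ and all other fibres smooth. After a finite base change, a proper modification of $\Ccal$ over $p$ makes the central fibre nodal. Let $Z$ be the preimage of $p$, and let $p_i$ be the point where it meets the strict transform of the $i$-th branch. We call $(Z;p_1,\ldots,p_b)$ a \emph{semistable tail}; see \cite{Has00} and \cite[\S1.4]{Bat24}.

\section{Algebraic classification}\label{sec:class}

\subsection{Reduction to linear algebra}
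In this subsection the genus is any positive integer.

\begin{lem}\label{lem:form}
A Gorenstein singularity of positive genus has $m_i\geq0$ for all $i$. For any ordering of the branches, the parameters $t_i$ can be chosen so that $\omega$ is generated by
\begin{equation}\label{eq:eta}
\eta=\sum_{i=1}^b(-1)^{i-1}\frac{\de t_i}{t_i^{m_i+2}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi$ be a generator, and take orthogonals with respect to $\xi$. By \eqref{eq:selfdual}, $R$ contains $\tR^\perp=\bigoplus t_i^{m_i+2}\CC\{t_i\}$. It does not contain $\tm$, because $g>0$, so $m_j\geq0$ for some $j$. Suppose that $m_i<0$, and let $e_i\in\tR$ be the idempotent of the $i$-th branch. Both $e_i$ and $t_j^{m_j+1}$ are orthogonal to $\tm$, and $t_j^{m_j+1}$ is not orthogonal to $1$. So for some $\lambda\in\CC$ the function $e_i-\lambda t_j^{m_j+1}$ lies in $(\CC\oplus\tm)^\perp\subseteq R^\perp=R$. This is absurd, as it takes the values $1$ and $0$ at two points over $p$.

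On the $i$-th branch, $\xi$ is the sum of a differential with at most a simple pole and of $\de F_i$, where $F_i$ has a pole of order $m_i+1$. Extracting a root, choose the parameter $t_i$ so that
\begin{equation}\label{eq:primitive}
F_i=\frac{(-1)^i}{(m_i+1)\,t_i^{m_i+1}}.
\end{equation}
Then $\eta-\xi$ has at most simple poles, and $\Res(\eta-\xi)=0$, so $\eta-\xi\in\omega$. Hence $\eta=u\xi$ with $u\in R$, and comparing leading terms gives $u(p)=1$.
\end{proof}

Now fix integers $m_i\geq0$ and let $\eta$ be given by \eqref{eq:eta}. Write $\tm=W\oplus N$, where
\[W=\langle t_i^k:\ 1\leq k\leq m_i\rangle,\qquad N=\bigoplus t_i^{m_i+1}\CC\{t_i\}.\]
The pairing is nondegenerate on $W$, where it matches $t_i^k$ with $t_i^{m_i+1-k}$. We also have $N=\tm^\perp$, $\tm=N^\perp$ and $\CC\oplus W\subseteq1^\perp$. The hyperplane $N_0=N\cap1^\perp$ of $N$ is spanned by $h_2,\ldots,h_b$ and the ideal $(t_1^{m_1+2},\ldots,t_b^{m_b+2})$. For $f\in W$ and for a subspace $L\subseteq W$, put
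\[Q_k(f)=\Res(f^k\eta),\qquad R_L=\CC\oplus L\oplus N_0.\]

\begin{prop}\label{prop:lines}
The local rings with normalisation $\tR$ whose dualising module is generated by $\eta$ are exactly the $R_L$ such that $\dim L=\frac12\dim W$ and $Q_2$ and $Q_3$ vanish on $L$. Their genus satisfies $2g-2=\sum m_i$.
\end{prop}

\begin{proof}
A function orthogonal to $N_0$ pairs with $N$ in the same way as some constant does, so $N_0^\perp=\CC\oplus\tm$. The elements of this space that are orthogonal to $1$ form $\CC\oplus W\oplus N_0$. Consequently, for every $L\subseteq W$,
\[R_L^\perp=R_{L^\perp\cap W}.\]
So $R_L=R_L^\perp$ if and only if $\dim L=\frac12\dim W$ and $Q_2|_L=0$.

Let $R$ be a local ring with $R=R^\perp$. From $\CC\subseteq R\subseteq\CC\oplus\tm$ we get $N_0\subseteq R\subseteq1^\perp$. Thus $R$ lies between $\CC\oplus N_0$ and $\CC\oplus W\oplus N_0$, that is, $R=R_L$ for some $L$. Every $Q_k$ vanishes on $L$, because $f^k\in R\subseteq1^\perp$ for $f\in L$.

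Conversely, suppose that $R_L=R_L^\perp$ and $Q_3|_L=0$. To see that $R_L$ is closed under products, we must check that $\Res(f_1f_2f_3\eta)=0$ for $f_1,f_2,f_3\in R_L$. By linearity there are three cases. If a factor is constant, use $R_L=R_L^\perp$. If all factors are in $\tm$ and one is in $N_0$, use $N=\tm^\perp$. If all are in $L$, polarise $Q_3|_L=0$. So $R_L$ is a subalgebra of $\CC\oplus\tm$ containing a power of $\tm$, hence the local ring of a curve germ with normalisation $\tR$. By \eqref{eq:selfdual}, $\eta$ generates its dualising module.

Finally, $g=\dim W/L+\dim N/N_0=\frac12\sum m_i+1$.
\end{proof}

\subsection{The seven families}\label{sec:seven}
Let $g=3$, and order the branches so that $m_1\geq m_2\geq\ldots\geq m_b$. The non-zero $m_i$ form a partition of $4$, and the other branches do not contribute to $W$. We have to list the lines in $\PP(W)=\PP^3$ that lie on the smooth quadric $Q_2=0$ and on which $Q_3$ vanishes. Let $x,y,z,w$ be the coordinates dual to the basis $(t_i^k)$ of $W$, ordered first by $i$ and then by $k$.

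\subsubsection*{$(1,1,1,1)$}
Here $Q_2=x^2-y^2+z^2-w^2$ and $Q_3=0$, so every line on the quadric occurs. After relabelling the four branches, and rescaling the $t_i$ to restore \eqref{eq:eta}, we may assume that $z$ and $w$ are independent on $L$. Then
\[L=\langle\alpha t_1+\beta t_2+t_3,\ \alpha't_1+\beta't_2+t_4\rangle,\]
and isotropy means $\beta^2-\alpha^2=1=\alpha'^2-\beta'^2$ and $\alpha\alpha'=\beta\beta'$. These give $(\alpha',\beta')=\pm(\beta,\alpha)$. The substitution $t_4\mapsto-t_4$ preserves $\eta$ and absorbs the sign.

\subsubsection*{$(2,2)$}
Here $Q_2=2(xy-zw)$ and $Q_3=x^3-z^3$. So $L$ lies in one of three planes. Multiplying $t_2$ by a cube root of unity, which preserves $\eta$, we may assume that it is the plane $x=z$. On it $Q_2=2x(y-w)$, which gives the two lines
\[\langle t_1^2,\ t_2^2\rangle\quad(\epsilon=1),\qquad\langle t_1+t_2,\ t_1^2+t_2^2\rangle\quad(\epsilon=2).\]

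\subsubsection*{$(2,1,1)$, $(3,1)$ and $(4)$}
Here $2\leq m_1\leq4$, and $m_i\leq1$ for $i>1$. Hence $Q_{m_1+1}=x^{m_1+1}$. This vanishes on $L$ because $R_L$ is a ring, so $L$ lies in the plane $x=0$. Conversely, $Q_3$ vanishes on that plane: if $x=0$, then $f^3$ has order at least $6$ on the first branch and at least $3$ on the others, so $f^3\eta$ is regular. It remains to factor $Q_2$ on the plane.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\mu & Q_2 & \text{lines in the plane }x=0\\
\hline
(2,1,1) & 2xy-z^2+w^2 & \langle t_1^2,\ t_2\pm t_3\rangle\\
(3,1) & 2xz+y^2-w^2 & \langle t_1^2\pm t_2,\ t_1^3\rangle\\
(4) & 2xw+2yz & \langle t_1^3,\ t_1^4\rangle\ (\epsilon=1),\quad\langle t_1^2,\ t_1^4\rangle\ (\epsilon=2)
\end{array}
\]
In each of the first two rows, the two lines are exchanged by $t_2\mapsto-t_2$, which preserves $\eta$.

\medskip

We have found exactly the seven rows of the table in the introduction. Their signatures and parities are those of the seven components in \S\ref{sec:strata}. As these are analytic invariants, singularities in different rows are not isomorphic. This proves part (a) of the theorem, together with the bijection.\qed

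\begin{rem}
For fixed $b$, six of the families consist of a single singularity, and the first has one modulus. Indeed, in that case $L$ is the space of linear terms, on the first four branches, of the functions vanishing at $p$. The kernels of $x,y,z,w$ are four points of $\PP(L)$ with cross-ratio $\alpha^2/\beta^2$, which is therefore an analytic invariant up to permuting the points. The parameter $\mathbf c\in\CC\setminus\{\pm1\}$ of \cite{Bat24} is $\alpha/\beta$; the case $\beta=0$ becomes $\alpha=0$ on exchanging the first two branches. In all seven rows, the generators listed in \cite{Bat24} are obtained from our basis of $L$ and the $h_j$ by rescaling and by omitting redundant elements.
\end{rem}

\subsection{Smoothings}
We turn to part (b). Let $R=R_L$ be as in the table. Complete the $i$-th branch of $C$ to a copy of $\PP^1$ with affine coordinate $t_i$, and call $q_i$ its point at infinity. On the resulting projective curve $X_0$, the differential $\eta$ is a section of the dualising bundle, with divisor $\sum m_iq_i$. Any smoothing can be completed in the same way.

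\begin{lem}\label{lem:cap}
After shrinking $\Delta$, every smoothing $\Ccal\to\Delta$ of $(C,p)$ agrees near $p$ with a proper flat family $(X_s)_{s\in\Delta}$ that has central fibre $X_0$, is smooth away from $p$, and carries:
\begin{itemize}[leftmargin=0.5cm]
\item disjoint sections $q_1,\ldots,q_b$, with a fibre coordinate $1/t_i$ centred at $q_i$, extending those of $X_0$;
\item a section $\eta_s$ of the relative dualising bundle, equal to $(-1)^{i-1}\de t_i/t_i^{m_i+2}$ near $q_i$, and without zeroes away from the $q_i$.
\end{itemize}
\end{lem}

\begin{proof}
The relative dualising sheaf of $\Ccal$ is invertible and restricts to $\omega$ on $C$, so $\eta$ extends to a generator $\eta_s$. Extend $h_2,\ldots,h_b$ to functions on $\Ccal$. On the $i$-th branch, $t_i=t_i^{m_i+3}/t_i^{m_i+2}$ is a quotient of elements of $R$, so it extends to a neighbourhood in $\Ccal$ of a small circle $\gamma_i=\{|t_i|=\rho\}$. For $\Delta$ small, $(t_i,s)$ identifies such a neighbourhood with the product of an annulus and $\Delta$.

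For $s\neq0$ the circles $\gamma_i\times\{s\}$ together bound the Milnor fibre. By Stokes' theorem, for every function $f$ on $\Ccal$ the vector
\[P_s(f)=\Big(\frac1{2\pi\sqrt{-1}}\int_{\gamma_i\times\{s\}}f\eta_s\Big)_{i=1,\ldots,b}\]
lies in the hyperplane of $\CC^b$ where the coordinates sum to zero. Now $P_0(1)=0$, while $P_0(h_j)$ is the difference of the first and $j$-th standard basis vectors, so the $P_0(h_j)$ form a basis of that hyperplane. Hence there are holomorphic functions $a_j(s)$, vanishing at $s=0$, with $P_s(1+\sum a_j(s)h_j)=0$. Multiplying $\eta_s$ by the unit $1+\sum a_j(s)h_j$, we may assume that its periods along all the circles vanish.

Then $\eta_s$ has a primitive $F_i$ on the $i$-th annulus, depending holomorphically on $s$, and given by \eqref{eq:primitive} for $s=0$. For small $s$, solving \eqref{eq:primitive} for $t_i$ defines a new extension of $t_i$. It is again a fibre coordinate on a thinner annulus, and now $\eta_s=(-1)^{i-1}\de t_i/t_i^{m_i+2}$ there. Cut $\Ccal$ at these annuli, and use the new $t_i$ to glue in $\{\rho'<|t_i|\leq\infty\}\times\Delta$, with $\rho'$ slightly less than $\rho$. The same formula extends $\eta_s$ over the added discs.
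\end{proof}

For $s\neq0$ the smooth curve $X_s$ is connected, because $h^0(\OO_{X_0})=1$. It carries a differential $\eta_s$ with divisor $\sum m_iq_i$, so it has genus three, and $\eta_s$ lies in the stratum given by the signature of $(C,p)$.

\begin{lem}\label{lem:parity}
If all the $m_i$ are even, then $\eta_s$ has the same parity as $(C,p)$ for $s\neq0$.
\end{lem}

\begin{proof}
Let $V_s=H^0(X_s,\sum m_iq_i)$. We have $V_0=\CC\oplus L$, and $V_s\cong H^0(\omega_{X_s})$ for $s\neq0$. All these spaces have dimension three, so they form a vector bundle on $\Delta$. Expand $f\in V_s$ at each $q_i$ in powers of $t_i$, and keep the terms of positive degree. This gives an element $\bar f\in W$, which is zero only if $f$ is constant. The image of $V_s$ is therefore a two-dimensional subspace $L_s\subseteq W$, depending holomorphically on $s$, with $L_0=L$.

Since $f$ has degree at most $m_i$ in $t_i$, the coefficient of $t_i^{m_i+1}$ in $f^2$ depends only on $\bar f$. The residue theorem for $f^2\eta_s$ thus says that $Q_2(\bar f)=0$. So the $L_s$ are lines on our quadric, and by continuity they belong to the same ruling as $L$.

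The subspace $\Lambda=\langle t_i^k:\ 1\leq k\leq m_i/2\rangle$ is also a line on the quadric, and
\[h^0\Big(X_s,\sum\tfrac{m_i}2q_i\Big)=1+\dim(L_s\cap\Lambda).\]
Two lines on a smooth quadric surface meet in exactly one point if they belong to different rulings; otherwise they are equal or disjoint. So the parity of the right-hand side does not depend on $s$. For $s=0$ the table shows that it equals $1$ in the two odd rows and $2$ in the two even rows.
\end{proof}

By \S\ref{sec:strata}, for $s\neq0$ the differential $\eta_s$ belongs to the component that corresponds to $(C,p)$. Apply to the family $(X_s)$ the base change and the modification over $p$ that produce the tail $(Z;p_1,\ldots,p_b)$. The central fibre becomes $Z$ with a copy of $\PP^1$ attached at each $p_i$, carrying the single marking $q_i$. Stabilisation contracts these rational curves, so the stable model of $(Z;p_1,\ldots,p_b)$ is the limit of $(X_s;q_1,\ldots,q_b)$ in $\oM_{3,b}$. If $Z$ is smooth, the limit lies in $\Mcal_{3,b}$, where the locus determined by the component is closed. This proves part (b), and completes the proof of the theorem.\qed

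\begin{rem}
A converse to (b) follows from the work of Chen and Yu \cite[Theorem 1.1 and \S2.2]{CY25}. Given a point of a stratum, possibly with ordinary marked points, they construct a smoothing of a Gorenstein singularity of the same signature having that point as its tail. By (b), this singularity belongs to the corresponding row of the table. So every point of every component occurs as a tail.
\end{rem}

\end{document}
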